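\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Inclusions and a radius of convergence]{Superconductive inclusions from a radius of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brander, Ilmavirta and Kar that the Dirichlet-to-Neumann map determines a Lipschitz inclusion of infinite conductivity.
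The extra energy that the inclusion adds to the field of a point source is an analytic function of the position of the source, and its least radius of convergence along lines is the distance to the inclusion.
The proof is constructive and uses an orthogonal projection, Fatou's lemma and power series in one variable.
We also give a brief proof of well-posedness for the non-linear direct problem.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the conductivity equation
\begin{equation}
\label{eq:pde}
\dive(\sigma\abs{\nabla u}^{p-2}\nabla u)=0
\end{equation}
in a bounded open set $\Omega\subset\R^n$, where $1<p<\infty$ and $\sigma\colon\Omega\to[0,\infty]$ is measurable.
The real-valued function~$u$ is a voltage, and Ohm's law corresponds to $p=2$.
The material is an insulator in $D_0=\sigma^{-1}(0)$ and a perfect conductor in $D_\infty=\sigma^{-1}(\infty)$.
Solutions are understood as minimizers of
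\[
E(u)=\int_\Omega\sigma\abs{\nabla u}^p\,\der x,
\]
where $0\cdot\infty=0$.

The inverse problem is to locate~$D_\infty$ from voltages and currents on~$\partial\Omega$.
Brander, Ilmavirta and Kar~\cite{BIK} solved it for $p=2$ and a homogeneous background, and our aim is a simpler proof of their theorem.
The data is defined in section~\ref{sec:direct-intro}, earlier proofs are discussed in section~\ref{sec:known}, and the theorem is stated in section~\ref{sec:new}.

\subsection{The direct problem}
\label{sec:direct-intro}

We call an open set Lipschitz if, near each boundary point, it is the region on one side of a Lipschitz graph.
It may be disconnected or empty.
Such a set is the interior of its closure, and each of its boundary points is the vertex of a truncated open cone contained in it.

Boundary values are elements of $W^{1,p}(\Omega)/W^{1,p}_0(\Omega)$.
We write
\[
G=\Omega\setminus(D_0\cup D_\infty),
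\qquad
N=\{\phi\in W^{1,p}_0(\Omega);\ \nabla\phi=0\text{ in }D_\infty\}.
\]

\begin{theorem}[{\cite[Theorems 1.1 and 3.7]{BIK}}]
\label{thm:direct}
Suppose that $D_\infty$ is open, $D_0$ is open and Lipschitz, their closures are disjoint subsets of~$\Omega$, and $\log\sigma$ is bounded in~$G$.
Then for each boundary value~$f$ the energy~$E$ attains a finite minimum, and all minimizers have the same gradient outside~$D_0$.
A function~$u$ with boundary value~$f$ is a minimizer exactly when $\nabla u=0$ in~$D_\infty$ and
\begin{equation}
\label{eq:weak}
\int_G\sigma\abs{\nabla u}^{p-2}\nabla u\cdot\nabla\phi\,\der x=0
\quad\text{for all }\phi\in N.
\end{equation}
\end{theorem}

A short proof is given in section~\ref{sec:direct}.
The inverse problem only needs an easy special case, which is checked at the start of section~\ref{sec:linear}.

Equation~\eqref{eq:weak} is the weak form of~\eqref{eq:pde}.
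The Dirichlet-to-Neumann map (DN map) is given by
\begin{equation}
\label{eq:dn}
\ip{\Lambda_\sigma f}{g}=\int_G\sigma\abs{\nabla u}^{p-2}\nabla u\cdot\nabla\bar g\,\der x,
\end{equation}
where~$u$ is a minimizer with boundary value~$f$ and~$\bar g$ is any extension of~$g$ with $\nabla\bar g=0$ in~$D_\infty$.

\subsection{Known results}
\label{sec:known}

The proof in~\cite{BIK} follows the probe method of Ikehata~\cite{Ikehata:1998}.
It combines integral inequalities for the DN map, an estimate for a boundary integral obtained from layer potentials on Lipschitz surfaces, and Runge approximation of the fundamental solution off a needle.

There are other approaches to perfect conductors.
Br\"uhl~\cite{Bruhl} and Schmitt~\cite{Schmitt} use the factorization method, which rests on a range identity and unique continuation.
Candiani, Dard\'e, Garde and Hyv\"onen~\cite{CDGH} use the monotonicity method.
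It allows variable backgrounds and partial data, and its justification goes through a limit of finite conductivities and localized potentials.
Munnier and Ramdani~\cite{MR} reconstruct a single planar inclusion by layer potentials and conformal mapping.
For a single grounded conductor one Cauchy pair gives uniqueness, see Kress~\cite{Kress}.
The classical argument for this, in the style of Schiffer, is by contradiction and needs uniqueness for the Cauchy problem, continuity of solutions up to the boundary and the maximum principle.

Several ideas used below come from earlier work.
Detecting an interface by the blow-up of singular solutions is due to Isakov~\cite{Isakov}.
Inside~$\Omega$ our indicator function is that of the probe method, and its lower bound is the one in~\cite{Ikehata:1998,BIK}.
Orthogonal projections are used to describe perfect conductors in~\cite[Section~2]{CDGH}.

The works closest to ours use analytic continuation.
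Ikehata~\cite[Section~3]{Ikehata:2023} studies the continuation of a two-point version of the indicator function for an insulating obstacle.
Liu~\cite{Liu} proves uniqueness in an interior scattering problem from analyticity and boundary blow-up of the backscattered field.
Green's functions are continued analytically by Lassas and Uhlmann~\cite{LU}, and Taylor coefficients of solutions are used to locate obstacles in connection with the no-response test~\cite{Potthast,HNS}.

\subsection{New results}
\label{sec:new}

For $y\in\R^n$ let
\[
\Phi_y(x)=
\begin{cases}
\log\abs{x-y} & \text{when }n=2,\\
\abs{x-y}^{2-n}/(2-n) & \text{when }n\geq3.
\end{cases}
\]
This function is harmonic away from~$y$, and $\nabla\Phi_y(x)=(x-y)\abs{x-y}^{-n}$.
The following statement contains the main theorem~\cite[Theorem~1.2]{BIK}, where~$\Omega$ is assumed to be~$C^1$.

\begin{theorem}
\label{thm:main}
Let $p=2$ and $n\geq2$, and let $\Omega\subset\R^n$ be a bounded Lipschitz domain.
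Suppose~$D$ is a Lipschitz open set such that $\bar D\subset\Omega$ and every component of $\bar\Omega\setminus D$ meets~$\partial\Omega$.
Let~$\Lambda_D$ be the DN map of the conductivity that equals~$\infty$ in~$D$ and~$1$ elsewhere.
Then~$\Lambda_D$ determines~$D$.
In fact,~$D$ can be reconstructed from the numbers $\ip{\Lambda_D\Phi_y}{\Phi_y}$ with $y\in\R^n\setminus\bar\Omega$.
\end{theorem}

Our contribution is the proof.
We define the indicator function~$I$ on all of $\R^n\setminus\bar D$ as a minimal energy, so that one cutoff function replaces the layer potential estimate.
Outside~$\bar\Omega$ it is measured directly.
Its Taylor series at a point~$y$ give both $\dist(y,D)$ and the values of~$I$ up to that distance, and this replaces needles and Runge approximation.
We use no regularity theory for solutions, no normal derivatives on~$\partial D$ and no uniqueness theorem for the Cauchy problem.
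The partial results of~\cite{BIK} on the inverse problem for $p\neq2$ are not considered here.

\section{Recovering a superconductive inclusion for $p=2$}
\label{sec:linear}

Throughout this section~$\Omega$ and~$D$ are as in theorem~\ref{thm:main}.
Let~$H$ be the Hilbert space $W^{1,2}_0(\Omega)$ with inner product $(v,w)=\int_\Omega\nabla v\cdot\nabla w\,\der x$ and norm~$\norm{\cdot}$.
The subspace $N=\{\phi\in H;\ \nabla\phi=0\text{ in }D\}$ is closed.
Let~$Q$ be the orthogonal projection of~$H$ onto~$N^\perp$.

To solve the direct problem, take an extension~$F$ of~$f$ that vanishes in~$D$ and subtract the element of~$N$ that represents the functional $\phi\mapsto\int_\Omega\nabla F\cdot\nabla\phi\,\der x$ on~$N$.
The result~$u$ satisfies~\eqref{eq:weak}, so it is the unique minimizer by the Pythagorean theorem.
Choosing $\bar g=u$ in~\eqref{eq:dn} gives
\begin{equation}
\label{eq:dirichlet}
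\ip{\Lambda_Df}{f}
=\min\left\{\int_\Omega\abs{\nabla v}^2\der x;\ v|_{\partial\Omega}=f,\ \nabla v=0\text{ in }D\right\}.
\end{equation}
This is the only property of~$\Lambda_D$ that we use.

\subsection{The indicator function}

For $y\in\R^n\setminus\bar D$ define
\begin{equation}
\label{eq:I}
I(y)=\min\{\norm{w}^2;\ w\in H,\ \nabla w=\nabla\Phi_y\text{ in }D\}.
\end{equation}
Take any $\chi\in C_0^\infty(\Omega\setminus\{y\})$ with $\chi=1$ in~$D$.
The admissible functions~$w$ form the affine space $\chi\Phi_y+N$, so the minimum exists and
\begin{equation}
\label{eq:projection}
I(y)=\norm{Q(\chi\Phi_y)}^2.
\end{equation}

\begin{lemma}
\label{lma:data}
If $y\notin\bar\Omega$, then
\[
I(y)=\ip{\Lambda_D\Phi_y}{\Phi_y}-\int_\Omega\abs{\nabla\Phi_y}^2\der x.
\]
\end{lemma}

\begin{proof}
For $f=\Phi_y|_{\partial\Omega}$ the competitors in~\eqref{eq:dirichlet} are exactly the functions $v=\Phi_y-w$ with~$w$ admissible in~\eqref{eq:I}.
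Since~$\Phi_y$ is harmonic near~$\bar\Omega$ and $w\in H$, we have $\int_\Omega\nabla\Phi_y\cdot\nabla w\,\der x=0$.
Thus $\int_\Omega\abs{\nabla v}^2\der x=\int_\Omega\abs{\nabla\Phi_y}^2\der x+\norm{w}^2$, and we minimize over~$w$.
\end{proof}

\begin{lemma}
\label{lma:blowup}
If $z\in\partial D$, then $I(y)\to\infty$ as $y\to z$ in $\R^n\setminus\bar D$.
\end{lemma}

\begin{proof}
By~\eqref{eq:I} we have $I(y)\geq\int_D\abs{\nabla\Phi_y}^2\der x$.
Since~$D$ contains a truncated cone with vertex~$z$, Fatou's lemma gives
\[
\liminf_{y\to z}I(y)
\geq\int_D\abs{x-z}^{2-2n}\der x
\geq c\int_0^\varepsilon s^{1-n}\,\der s=\infty
\]
for some $c,\varepsilon>0$.
\end{proof}

\subsection{The radius of convergence}

\begin{lemma}
\label{lma:series}
Let $y\notin\bar D$ and let~$e$ be a unit vector.
On the interval $\abs{t}<\dist(y,D)$ the function $t\mapsto I(y+te)$ is the sum of a power series in~$t$.
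\end{lemma}

\begin{proof}
Fix $0<r<\dist(y,D)$ and $\chi\in C_0^\infty(\Omega\setminus\bar B(y,r))$ with $\chi=1$ in~$D$.
For $x\in\supp\chi$ consider the polynomial
\[
q(t)=t^2-2t\,e\cdot(x-y)+\abs{x-y}^2.
\]
For real~$t$ it equals $\abs{x-y-te}^2\geq0$.
Its two roots are therefore complex conjugates (possibly equal), and both have modulus $\abs{x-y}>r$.
Hence $\log q$ extends holomorphically from $[-r,r]$ to the closed complex disc $\abs{t}\leq r$, and the extension is continuous in $(x,t)$.
The same is then true of $\Phi_{y+te}(x)$, which is $\frac12\log q$ or $q^{1-n/2}/(2-n)$, and of $\nabla\Phi_{y+te}(x)=(x-y-te)q^{-n/2}$.
By compactness these extensions are bounded uniformly in $x\in\supp\chi$.

Their Taylor coefficients at $t=0$ are $a_k=(-e\cdot\nabla)^k\Phi_y/k!$ and~$\nabla a_k$.
Cauchy's estimates give $\abs{a_k}+\abs{\nabla a_k}\leq Cr^{-k}$ on $\supp\chi$.
Thus $\norm{\chi a_k}\leq C'r^{-k}$, and $\chi\Phi_{y+te}=\sum_kt^k\chi a_k$ in~$H$ for $-r<t<r$.
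The same~$\chi$ can be used in~\eqref{eq:projection} for all these~$t$, so
\[
I(y+te)=\sum_{j,k\geq0}\bigl(Q(\chi a_j),Q(\chi a_k)\bigr)\,t^{j+k},
\]
with absolute convergence.
As $r<\dist(y,D)$ was arbitrary and Taylor coefficients are unique, the lemma follows.
\end{proof}

\begin{corollary}
\label{cor:distance}
For $y\notin\bar D$ let $R(y,e)$ be the radius of convergence of the Taylor series of $t\mapsto I(y+te)$ at $t=0$.
Then
\begin{equation}
\label{eq:distance}
\dist(y,D)=\min_{\abs{e}=1}R(y,e).
\end{equation}
\end{corollary}

\begin{proof}
Let $d=\dist(y,D)$.
Lemma~\ref{lma:series} gives $R(y,e)\geq d$ for every~$e$, which settles the case $D=\emptyset$, $d=\infty$.
Otherwise choose~$e$ with $y+de\in\partial D$.
By lemma~\ref{lma:blowup} the sum of the series is unbounded as $t\uparrow d$, so $R(y,e)\leq d$.
\end{proof}

\subsection{The reconstruction}

We first put the topological assumption in a convenient form.

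\begin{lemma}
\label{lma:topology}
Every component~$U$ of $\R^n\setminus\bar D$ meets $\R^n\setminus\bar\Omega$.
\end{lemma}

\begin{proof}
Otherwise~$U$ lies in the interior of~$\bar\Omega$, which is~$\Omega$.
As $\partial U\subset\partial D\subset\Omega$, the set~$\bar U$ is then a closed connected subset of $\bar\Omega\setminus D$ that misses~$\partial\Omega$.
Since~$D$ is Lipschitz, each point of~$\partial U$ has an open neighborhood~$W$ such that $W\setminus\bar D$ is connected and dense in $W\setminus D$.
This forces $W\setminus D\subset\bar U$.
So~$\bar U$ is also relatively open in $\bar\Omega\setminus D$, and it is a component that misses~$\partial\Omega$, contrary to assumption.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Define open subsets of $\R^n\setminus\bar D$ by
\[
U_0=\R^n\setminus\bar\Omega,
\qquad
U_{m+1}=\bigcup_{y\in U_m}B(y,\dist(y,D)).
\]
By lemma~\ref{lma:data} the data gives~$I$ on~$U_0$.
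Suppose~$U_m$ and~$I|_{U_m}$ have been found.
Then we know the Taylor series of $t\mapsto I(y+te)$ for all $y\in U_m$ and all unit vectors~$e$.
Their radii of convergence give~$U_{m+1}$ by~\eqref{eq:distance}, and their sums give~$I$ on~$U_{m+1}$ by lemma~\ref{lma:series}.
By induction the data determines every~$U_m$.

Let $x\notin\bar D$.
By lemma~\ref{lma:topology} there is a path in $\R^n\setminus\bar D$ from a point $y_0\in U_0$ to~$x$.
Its distance~$\delta$ from~$D$ is positive.
Choose points $y_0,y_1,\dots,y_m=x$ on the path with $\abs{y_{j+1}-y_j}<\delta$.
Then $y_j\in U_j$ for each~$j$, and in particular $x\in U_m$.
Therefore
\[
\bar D=\R^n\setminus\bigcup_{m\geq0}U_m,
\]
and~$D$ is the interior of this set.
\end{proof}

\section{The direct problem}
\label{sec:direct}

We return to general~$p$ and~$\sigma$, with $\Omega\subset\R^n$, $n\geq1$, any bounded open set.
This section is independent of section~\ref{sec:linear}.

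We use two standard facts about a bounded Lipschitz open set~$V$.
First, there is a bounded linear extension operator $W^{1,p}(V)\to W^{1,p}(\R^n)$, see~\cite[Chapter~VI, Theorem~5]{Stein}.
Second,~$V$ has finitely many components, and the Poincar\'e inequality $\norm{v}_{L^p(V)}\leq C\norm{\nabla v}_{L^p(V)}$ holds when~$v$ has mean zero on each of them.

\begin{lemma}
\label{lma:closed}
Under the assumptions of theorem~\ref{thm:direct}, the subspace $M=\{\nabla\phi|_G;\ \phi\in N\}$ is closed in $L=L^p(G,\sigma\,\der x;\R^n)$.
\end{lemma}

\begin{proof}
Take an open ball $B\supset\bar\Omega$.
Extension by zero makes~$N$ a closed subspace of $W^{1,p}(B)$.
The set $V=B\setminus\bar D_0$ is Lipschitz; let $T\colon W^{1,p}(V)\to W^{1,p}(B)$ be an extension operator.
If $\phi\in N$, then $T(\phi|_V)-\phi$ is supported in the compact set $\bar D_0\subset\Omega\setminus\bar D_\infty$, so it belongs to~$N$.
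Hence $X=\{\phi|_V;\ \phi\in N\}$ equals $T^{-1}(N)$ and is closed in $W^{1,p}(V)$.
So is $X+K$, where~$K$ is the finite-dimensional space of locally constant functions on~$V$.

Suppose $v_j\in X$ and~$\nabla v_j$ converges in~$L^p(V)$.
After subtracting the mean on each component, the Poincar\'e inequality gives a sequence that converges in $X+K$.
Thus the limit of~$\nabla v_j$ is the gradient of an element of~$X$.
Finally, gradients of elements of~$N$ vanish almost everywhere in $V\setminus G$, the set $G\setminus V=\partial D_0$ has measure zero, and $\log\sigma$ is bounded in~$G$.
The norms of~$L^p(V)$ and~$L$ are therefore equivalent on these gradients, and~$M$ is closed.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:direct}]
Using a cutoff function, choose an extension~$F$ of~$f$ that vanishes in~$D_\infty$.
The functions with boundary value~$f$ and finite energy are those in $F+N$, and for them $E(u)=\norm{\nabla u}_L^p$.
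The space~$L$ is reflexive and strictly convex, so the closed affine subspace $\nabla F|_G+M$ has exactly one element of least norm.
This gives existence, and uniqueness of the gradient outside~$D_0$.

For $u\in F+N$ and $\phi\in N$ the function $t\mapsto E(u+t\phi)$ is convex.
By dominated convergence its derivative at $t=0$ is~$p$ times the integral in~\eqref{eq:weak}.
Hence~$u$ is a minimizer if and only if~\eqref{eq:weak} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIK}
T.~Brander, J.~Ilmavirta and M.~Kar.
Superconductive and insulating inclusions for linear and non-linear conductivity equations.
\emph{Inverse Probl. Imaging}, 12:91--123, 2018. arXiv:1510.09029.

\bibitem{Bruhl}
M.~Br\"uhl.
\emph{Gebietserkennung in der elektrischen Impedanztomographie}.
PhD thesis, Universit\"at Karlsruhe, 1999.

\bibitem{CDGH}
V.~Candiani, J.~Dard\'e, H.~Garde and N.~Hyv\"onen.
Monotonicity-based reconstruction of extreme inclusions in electrical impedance tomography.
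\emph{SIAM J. Math. Anal.}, 52:6234--6259, 2020. arXiv:1909.12110.

\bibitem{HNS}
N.~Honda, G.~Nakamura and M.~Sini.
Analytic extension and reconstruction of obstacles from few measurements for elliptic second order operators.
\emph{Math. Ann.}, 355:401--427, 2013.

\bibitem{Ikehata:1998}
M.~Ikehata.
Reconstruction of the shape of the inclusion by boundary measurements.
\emph{Comm. Partial Differential Equations}, 23:1459--1474, 1998.

\bibitem{Ikehata:2023}
M.~Ikehata.
Integrating the probe and singular sources methods.
arXiv:2308.08133, 2023.

\bibitem{Isakov}
V.~Isakov.
On uniqueness of recovery of a discontinuous conductivity coefficient.
\emph{Comm. Pure Appl. Math.}, 41:865--877, 1988.

\bibitem{Kress}
R.~Kress.
Inverse Dirichlet problem and conformal mapping.
\emph{Math. Comput. Simulation}, 66:255--265, 2004.

\bibitem{LU}
M.~Lassas and G.~Uhlmann.
On determining a Riemannian manifold from the Dirichlet-to-Neumann map.
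\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 34:771--787, 2001.

\bibitem{Liu}
X.~Liu.
The interior inverse scattering problem from backscattering data: spectral comparison and uniqueness results.
arXiv:2610.08011, 2026.

\bibitem{MR}
A.~Munnier and K.~Ramdani.
Conformal mapping for cavity inverse problem: an explicit reconstruction formula.
\emph{Appl. Anal.}, 96:108--129, 2017. arXiv:1509.02693.

\bibitem{Potthast}
R.~Potthast.
On the convergence of the no response test.
\emph{SIAM J. Math. Anal.}, 38:1808--1824, 2007.

\bibitem{Schmitt}
S.~Schmitt.
\emph{Detection and characterization of inclusions in impedance tomography}.
PhD thesis, Karlsruher Institut f\"ur Technologie, 2010.

\bibitem{Stein}
E.~M. Stein.
\emph{Singular integrals and differentiability properties of functions}.
Princeton University Press, 1970.

\end{thebibliography}

\end{document}
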